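# A short proof that the even Ising susceptibility integrals have only Nickel singularities on the unit circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tracy and Widom proved that, for even $n$, the $n$-particle contribution $\chi^{(n)}(s)$ to the susceptibility of the square-lattice Ising model extends smoothly to the unit circle away from the Nickel points. We give a short, self-contained proof by shifting the torus of integration along one explicit vector field. The shifted integral is holomorphic near the given point, so the proof also gives analytic continuation across the circle.

## 1. Introduction

### The theorem

Let $n\ge 2$ be even, and let $C_r$ be the positively oriented circle of radius $r$ about $0$. For $w\in\mathbb C\setminus[-2,2]$ put

$$
I(w)=\int_{C_r^{2n}}
\frac{\prod_j x_j^{-1}+\prod_j y_j^{-1}}{(1-\prod_j x_j)(1-\prod_j y_j)}
\prod_{j<k}\frac{x_j-x_k}{x_jx_k-1}\,\frac{y_j-y_k}{y_jy_k-1}
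\prod_j\frac{dx_j\,dy_j}{w-\frac{x_j+x_j^{-1}}2-\frac{y_j+y_j^{-1}}2}.
\tag{1}
$$

Indices run from $1$ to $n$, and $r<1$ is sufficiently close to $1$, depending on $w$. By Cauchy's theorem the value does not depend on such $r$. Since $r$ can be chosen locally uniformly in $w$, the function $I$ is holomorphic. Up to a constant factor that plays no role here,

$$\chi^{(n)}(s)=I(s+s^{-1}),\qquad |s|>1 .$$

This is the definition used by Tracy and Widom [1]. With $s=\sinh 2\beta J$, these functions are the terms in their form of the low-temperature susceptibility expansion of Wu, McCoy, Tracy and Barouch [2].

A point $s_0$ of the unit circle is a *Nickel point* if $\operatorname{Re}s_0$ is the average of the real parts of two $n$th roots of unity.

**Theorem.** *Let $n$ be even, and let $s_0$ be a point of the unit circle that is not a Nickel point. Then $\chi^{(n)}$ continues analytically from $|s|>1$ to a neighborhood of $s_0$. In particular, $\chi^{(n)}$ extends to a $C^\infty$ function on the unit circle minus the Nickel points.*

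### Previous results

Nickel [3] identified the singularities that bear his name. Boukraa, Hassani, Maillard and Zenine [4] studied the Landau singularities of simplified versions of the integrals. Boukraa et al. [5] classified the Landau singularities when the fermionic factor (the product over $j<k$) is omitted, and showed that, among these, only Nickel's lie on the unit circle of the principal sheet.

For the full integral, the $C^\infty$ statement above is the main theorem of Tracy and Widom [1]. Theirs is the only proof I know. It has five steps:

1. Localize by a partition of unity, and write each singular factor as an exponential integral over a half-line.
2. Show by a case analysis that $0$ is not in the convex hull of certain gradients (their Lemma 1).
3. Make this condition stable under perturbation (Lemma 2).
4. Integrate by parts repeatedly to bound every $s$-derivative (Lemma 3 and Appendix B).
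5. Deduce that the boundary values are smooth (Appendix C).

To pass from smoothness to analytic continuation, they appeal to a linear differential equation with regular singular points. They do not prove that such an equation exists for general $n$.

### What is new

The new ingredient is formula (4) below, a vector field that moves the torus off all the poles at once. Checking this takes three short inequalities, and Cauchy's theorem then finishes the proof. There is no localization, no case analysis of convex dependencies, no oscillatory integral and no estimate of $s$-derivatives. Analytic continuation follows without a differential equation.

Avoiding poles by an imaginary shift is the classical idea behind Landau's conditions [6]; see Collins [7] for a modern treatment. Shifting along the gradient of a denominator is standard in the numerical evaluation of Feynman integrals; see, for example, [8]. Two elementary observations are taken from the proof of Lemma 1 in [1]. One is that a point of the curve $\Gamma$ below is determined by its normal direction. The other is that two unimodular numbers with product $1$ cannot both have negative imaginary part. Everything needed is proved here, and no result of these papers is assumed.

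## 2. Notation

Fix $s_0$ as in the theorem and put $a=s_0+s_0^{-1}=2\operatorname{Re}s_0$. The hypothesis says that

$$
a\ne\cos\theta+\cos\varphi\qquad\text{whenever } e^{in\theta}=e^{in\varphi}=1. \tag{2}
$$

Since $n$ is even, both $1$ and $-1$ are $n$th roots of unity. Hence $a\notin\{0,2,-2\}$, and in particular $s_0$ is not real.

Conjugating (1) gives $I(\bar w)=\overline{I(w)}$, so we may assume $\operatorname{Im}s_0>0$. For $s$ near $s_0$ with $|s|>1$ we then have $\operatorname{Im}(s+s^{-1})=(1-|s|^{-2})\operatorname{Im}s>0$. It therefore suffices to continue $I$ from the upper half-plane to a disc about $a$.

Substitute $x_j=e^{i\theta_j}$ and $y_j=e^{i\varphi_j}$, and write $z=(\theta_j,\varphi_j)_{j=1}^n\in(\mathbb C/2\pi\mathbb Z)^{2n}$. The integrand of (1) becomes

$$
\omega_w=\frac{g(z)\,dz}{\prod_{\ell}\bigl(1-e^{i\ell(z)}\bigr)\,\prod_j\bigl(w-E_j(z)\bigr)},
\qquad E_j(z)=\cos\theta_j+\cos\varphi_j .
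$$

Here $g$ is a trigonometric polynomial, and $\ell$ runs through the linear forms

$$
\Theta=\sum_j\theta_j,\qquad \Phi=\sum_j\varphi_j,\qquad
\theta_j+\theta_k,\qquad \varphi_j+\varphi_k\qquad(j<k).
$$

Let $T=(\mathbb R/2\pi\mathbb Z)^{2n}$. For a smooth map $W:T\to\mathbb R^{2n}$, define the shifted torus

$$T_W=\{t+iW(t):t\in T\},$$

oriented by $t$. With $\mathbf 1=(1,\dots,1)$ and $r=e^{-\rho}$, definition (1) reads

$$
I(w)=\int_{T_{\rho\mathbf 1}}\omega_w\qquad\text{for all sufficiently small }\rho>0. \tag{3}
$$

We use Cauchy's theorem in the following form: *if the denominator of $\omega_w$ has no zero on any of the tori $T_{(1-\tau)W_0+\tau W_1}$, $0\le\tau\le1$, then $\omega_w$ has the same integral over $T_{W_0}$ and $T_{W_1}$.* This is Stokes' theorem on $[0,1]\times T$, since a holomorphic $2n$-form in $2n$ variables is closed.

## 3. The vector field

In $(\mathbb R/2\pi\mathbb Z)^2$, let $\Gamma$ be the curve $\cos\theta+\cos\varphi=a$. Extend its unit normal to the whole two-torus by

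$$
\nu(\theta,\varphi)=\frac{(\sin\theta,\ \sin\varphi)}{\sqrt{\sin^2\theta+\sin^2\varphi+(a-\cos\theta-\cos\varphi)^2}} .
$$

The denominator never vanishes, because $a\notin\{0,2,-2\}$. So $\nu$ is smooth, and $|\nu|\le1$ with equality exactly on $\Gamma$.

**Lemma 1.** *The map $\nu$ is injective on $\Gamma$.*

*Proof.* At a point of $\Gamma$, write $\nu=(p,q)$, $m=\sin^2\theta+\sin^2\varphi$ and $d=\cos\theta-\cos\varphi$. Then

$$ad=\sin^2\varphi-\sin^2\theta=m(q^2-p^2),\qquad a^2+d^2+2m=4 .$$

Eliminating $d$ gives $a^{-2}(q^2-p^2)^2m^2+2m=4-a^2$. The left side is strictly increasing in $m\ge0$, so $\nu$ determines $m$, and then $d$. It therefore determines $(\sin\theta,\sin\varphi)=\sqrt m\,\nu$ and $(\cos\theta,\cos\varphi)=\frac12(a+d,\,a-d)$. ∎

**Lemma 2.** *There is a smooth map $V=(u_j,v_j)_{j=1}^n:T\to\mathbb R^{2n}$ such that, at every $t=(\theta_j,\varphi_j)_{j=1}^n\in T$ and for all $\ell$ and $j$:*

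- **(A)** *if $e^{i\ell(t)}=1$, then $\ell(V(t))>0$;*
- **(B)** *if $E_j(t)=a$, then $h_j(t):=u_j\sin\theta_j+v_j\sin\varphi_j>0$.*

The idea is to push each point $(\theta_j,\varphi_j)$ along its normal and subtract the average push, so that the sums $\Theta$ and $\Phi$ stay fixed. Every point on $\Gamma$ still moves to the correct side unless all $n$ points coincide. The full average has to be subtracted only where $e^{i\Theta}=1$ or $e^{i\Phi}=1$, and this is how the roots of unity enter.

*Proof.* Write $\nu_j=(p_j,q_j)=\nu(\theta_j,\varphi_j)$, and set

$$
(P,Q)=\frac1n\sum_j\nu_j,\qquad
\mu=\Bigl(\frac{1+\cos\Theta}{2}\,P,\ \ \frac{1+\cos\Phi}{2}\,Q\Bigr).
$$

Clearly $|\mu|\le|(P,Q)|\le1$. We claim that $|\mu|<1$ everywhere on $T$.

Suppose $|\mu|=1$ at some point. Then the average of the $\nu_j$ has length $1$, so they are all the same unit vector. By Lemma 1, the $(\theta_j,\varphi_j)$ all equal one point $(\theta,\varphi)\in\Gamma$. The equality $|\mu|=|(P,Q)|$ forces $P=0$ or $\cos\Theta=1$, that is, $\sin\theta=0$ or $\cos n\theta=1$. Either way $e^{in\theta}=1$, since $n$ is even. Likewise $e^{in\varphi}=1$. This contradicts (2) and proves the claim.

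By compactness $\max_T|\mu|<1$. Put $L=8/(1-\max_T|\mu|)$ and define

$$
\boxed{\;(u_j,v_j)=\nu_j-\mu+4\bigl(e^{Lp_j},\,e^{Lq_j}\bigr).\;} \tag{4}
$$

To check (A), first let $e^{i\Theta}=1$. The first coordinate of $\mu$ is then $P$, so

$$\sum_j u_j=4\sum_j e^{Lp_j}>0 .$$

Next let $e^{i(\theta_j+\theta_k)}=1$. Then $\sin\theta_j=-\sin\theta_k$, so one of $p_j,p_k$ is nonnegative. All coordinates of $\nu_j$, $\nu_k$ and $\mu$ lie in $[-1,1]$, so

$$u_j+u_k\ge-4+4\bigl(e^{Lp_j}+e^{Lp_k}\bigr)>0 .$$

The forms $\Phi$ and $\varphi_j+\varphi_k$ are treated identically.

To check (B), let $E_j(t)=a$, so that $|\nu_j|=1$. Since $\xi e^{L\xi}>-1/L$ for every real $\xi$,

$$p_ju_j+q_jv_j>1-|\mu|-8/L\ge0 .$$

This gives (B), because $(\sin\theta_j,\sin\varphi_j)$ is a positive multiple of $(p_j,q_j)$. ∎

## 4. Proof of the theorem

**Step 1.** *No factor $1-e^{i\ell}$ vanishes on $T_W$ if $W=\alpha\mathbf 1+\beta V$, where $\alpha,\beta\ge0$ are not both zero.*

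Indeed, $e^{i\ell(t+iW(t))}=e^{i\ell(t)}e^{-\ell(W(t))}$ equals $1$ only if $e^{i\ell(t)}=1$ and $\ell(W(t))=0$. This is impossible by (A) and the inequality $\ell(\mathbf 1)>0$.

**Step 2.** *There is $\varepsilon_0>0$ such that no factor $w-E_j$ vanishes on $T_{\varepsilon V}$ if $0<\varepsilon\le\varepsilon_0$ and $w=a+i\delta$ with $\delta\ge0$.*

For $0<\varepsilon\le1$, Taylor's formula for the cosine gives

$$
w-E_j\bigl(t+i\varepsilon V(t)\bigr)=\Bigl[\,a-E_j(t)+i\bigl(\delta+\varepsilon h_j(t)\bigr)\Bigr]+O(\varepsilon^2).
$$

The error is uniform in $t$ and does not involve $\delta$. By (B), the continuous functions $\max(|a-E_j|,\,h_j)$ are positive on $T$, so they are all at least some constant $c>0$. Hence the bracket has real part of modulus at least $c$, or imaginary part at least $c\varepsilon$. Its modulus is therefore at least $c\varepsilon$, which exceeds the error for all small $\varepsilon$.

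**Step 3.** *The continuation.*

By Steps 1 and 2 with $\delta=0$, the denominator of $\omega_a$ has no zero on the compact set $T_{\varepsilon_0V}$. Consequently

$$
\widetilde I(w)=\int_{T_{\varepsilon_0V}}\omega_w
$$

is holomorphic in a disc $B$ centered at $a$. It remains to identify $\widetilde I$ with $I$.

Fix $w=a+i\delta\in B$ with $\delta>0$. Choose $\rho\in(0,\varepsilon_0]$ so small that (3) holds and that $|\operatorname{Im}E_j|<\delta$ for all $j$ on all the tori $T_{\rho((1-\tau)\mathbf 1+\tau V)}$, $0\le\tau\le1$. This is possible because $E_j$ is real on $T$. Now make the two linear deformations

$$
T_{\rho\mathbf 1}\ \longrightarrow\ T_{\rho V}\ \longrightarrow\ T_{\varepsilon_0V}.
$$

The factors $1-e^{i\ell}$ stay nonzero throughout, by Step 1. The factors $w-E_j$ stay nonzero during the first deformation by the choice of $\rho$, and during the second by Step 2. Cauchy's theorem gives $I(w)=\widetilde I(w)$.

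Thus $I$ and $\widetilde I$ agree on a vertical segment in the upper half of $B$. By the identity theorem they agree on the whole upper half of $B$. So $\widetilde I(s+s^{-1})$ is the required continuation of $\chi^{(n)}$ to a neighborhood of $s_0$. ∎

## 5. Remarks

1. The proof uses no special property of the numerator in (1). It applies unchanged if the numerator is any Laurent polynomial with real coefficients and the factors of the denominator are raised to arbitrary positive integer powers.

2. Evenness of $n$ was used only through $(-1)^n=1$. For odd $n$, the same proof continues $I(s+s^{-1})$ across $s_0$ unless $\operatorname{Re}s_0$ is the average of the real parts of two elements of $\{\zeta:\zeta^n=1\}\cup\{-1\}$. As in [1], nothing is claimed about these additional points for odd $n$.
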